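# A short proof of the √n accuracy bound for constrained switching systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Philippe, Essick, Dullerud and Jungers proved that one quadratic form per node of an automaton is enough to estimate the constrained joint spectral radius within a factor $\sqrt n$, where $n$ is the state dimension. Their arbitrarily accurate approximation schemes all rest on this theorem. Their proof builds a nearly extremal multinorm and applies John's ellipsoid theorem to it. We give a proof that needs neither step. It uses a separating hyperplane and the fact that the norm of a positive semidefinite matrix is at most its trace. The same computation also gives the known bound in terms of the entropy of the automaton.

## 1 Introduction

Consider a machine with three gears, whose state is multiplied at each step by a matrix $A_1$, $A_2$ or $A_3$ according to the gear engaged. Suppose that a shift between the first and third gears must go through the second. Products in which $A_1$ and $A_3$ are adjacent then never occur, and they should be ignored when assessing stability.

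A *constrained switching system* $S(\mathbf G,\mathbf\Sigma)$ models such rules. It consists of matrices $\mathbf\Sigma=\{A_1,\dots,A_N\}\subset\mathbb R^{n\times n}$ and an *automaton* $\mathbf G(V,E)$, a finite directed graph whose edges carry labels in $\{1,\dots,N\}$. The state obeys $x_{k+1}=A_{\sigma(k)}x_k$, where the labels $\sigma(0),\sigma(1),\dots$ are read along a path of $\mathbf G$. Let $\mu_k$ be the largest norm of a matrix product along a path of length $k$. Since $\mu_{k+\ell}\le\mu_k\mu_\ell$, the limit
$$\hat\rho(S)=\lim_{k\to\infty}\mu_k^{1/k}$$
exists. It is the *constrained joint spectral radius* (CJSR) of Dai [6], who showed that stability is equivalent to $\hat\rho(S)<1$.

The main theorem of Philippe, Essick, Dullerud and Jungers [12, Theorem 3.1] states that a system of linear matrix inequalities (LMIs), with one unknown matrix per node, determines $\hat\rho(S)$ up to a factor $\sqrt n$. A preliminary version appears in [13]. The case of a single node is due to Ando and Shih [1] and to Blondel, Nesterov and Theys [5]. These proofs, like all the others we know, follow one route. A supremum over infinitely many products defines norms that are extremal up to $\epsilon$, as in Rota and Strang [15]. John's theorem [7], itself proved by optimizing the volume of an ellipsoid, replaces these norms by quadratic ones. Finally, $\epsilon$ is sent to zero.

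We argue in the opposite direction, and show that infeasible LMIs force some products to be large. Infeasibility gives a positive semidefinite matrix on each edge. Each of these is at most a scalar multiple of the sum of the matrices leaving the same node, and *the scalars at a node add up to at most $n$*. Iterating one inequality then proves the theorem. No norm or ellipsoid is constructed.

The closest work is that of Legat, Parrilo and Jungers [9,10]. They use the same dual certificate to produce growing trajectories, with guarantees that depend on the automaton. For the guarantee in terms of the dimension, [10] appeals to [12]. Powers of the map $X\mapsto\sum_iA_iXA_i^\top$ were used by Blondel and Nesterov [4] to obtain a factor $\sqrt N$. Our trace count is classical too. For rank-one matrices it says that leverage scores sum to the rank. It also underlies Kwapień's proof that the identity of an $n$-dimensional normed space has 2-summing norm $\sqrt n$ (see [14, Chapter 1]). Our contribution is to apply this count to the dual certificate, which leads directly to the dimension bound.

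Section 2 proves the two lemmas we need. Section 3 proves the theorem and derives the approximation schemes from it. Section 4 follows the proof on an example where the bound is attained.

**Notations.** The automaton has $N_V$ nodes and $N_E$ edges. We assume only that every node has an incoming and an outgoing edge, which is weaker than the strong connectivity assumed in [12]. An edge $e$ has source $s(e)$ and target $t(e)$, and $A_e$ is the matrix selected by its label. A path $p=(e_1,\dots,e_k)$ has length $|p|=k$, source $s(p)$, target $t(p)$ and product $A_p=A_{e_k}\cdots A_{e_1}$. A path of length zero has product $I$. We write $\|\cdot\|$ for the Euclidean norm and its induced matrix norm, so that $\mu_k=\max_{|p|=k}\|A_p\|$. For symmetric matrices, $X\preceq Y$ means that $Y-X$ is positive semidefinite.

## 2 Dual certificates for constrained switching systems

We start from the program studied in [12].

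**Definition 1.** A number $\gamma>0$ is *feasible* for $S$ if there are matrices $Q_v\succ0$, $v\in V$, such that
$$A_e^\top Q_{t(e)}A_e\preceq\gamma^2Q_{s(e)}\qquad\text{for all }e\in E.\tag{1}$$
The infimum of the feasible numbers is denoted $\gamma_*(S)$.

The first lemma is the standard theorem of alternatives for (1); compare [9].

**Lemma 2.1.** *If $\gamma>0$ is not feasible, there are matrices $X_e\succeq0$, $e\in E$, not all zero, such that*
$$\gamma^2\sum_{s(e)=v}X_e\ \preceq\ \sum_{t(e)=v}A_eX_eA_e^\top\qquad\text{for all }v\in V.\tag{2}$$

*Proof.* As the $Q_v$ range over positive definite matrices, the tuples $(\gamma^2Q_{s(e)}-A_e^\top Q_{t(e)}A_e)_{e\in E}$ form a convex cone. By assumption, it is disjoint from the convex cone of tuples of positive definite matrices. A hyperplane separates the two cones. Thus there is a nonzero tuple $(X_e)$ of symmetric matrices such that $\sum_e\operatorname{tr}(X_eP_e)\ge0$ for all $P_e\succ0$, and
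$$\sum_v\operatorname{tr}\Big[Q_v\Big(\gamma^2\sum_{s(e)=v}X_e-\sum_{t(e)=v}A_eX_eA_e^\top\Big)\Big]\le0$$
for all $Q_v\succ0$. In each inequality, let one of the free matrices tend to $xx^\top$ and the others to zero. The first gives $X_e\succeq0$ and the second gives (2). ∎

The second lemma is where the dimension enters.

**Lemma 2.2.** *Let $X_1,\dots,X_m\succeq0$ be $n\times n$ matrices with sum $Y$. There are numbers $c_i\in[0,1]$ such that*
$$X_i\preceq c_iY\quad\text{for all }i,\qquad c_1+\dots+c_m\le n.$$

*Proof.* The statement is unchanged by a congruence $X\mapsto PXP^\top$ with $P$ invertible, so we may assume $Y=\operatorname{diag}(I_\ell,0)$ with $\ell\le n$. Since $0\preceq X_i\preceq Y$, the matrix $X_i$ vanishes outside its leading $\ell\times\ell$ block. Hence $c_i=\|X_i\|\le1$ satisfies $X_i\preceq c_iY$, and $\sum_ic_i\le\sum_i\operatorname{tr}X_i=\operatorname{tr}Y=\ell$. ∎

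## 3 Accuracy of the approximation algorithms

We can now prove the main theorem of [12]. As in that paper, the operation count omits the logarithmic factor that accounts for the numerical precision of the solver.

**Theorem 3.1** (Philippe, Essick, Dullerud and Jungers). *Every constrained switching system $S$ in dimension $n$ satisfies*
$$\hat\rho(S)\ \le\ \gamma_*(S)\ \le\ \sqrt n\,\hat\rho(S).$$
*For fixed $\gamma$, the LMI problem (1) is solved in $\mathcal O(n^{13/2}N_V^{7/2}N_E^{3/2})$ operations.*

*Proof. Lower bound.* Let $\gamma$ be feasible, and choose $\alpha,\beta>0$ with $\alpha I\preceq Q_v\preceq\beta I$ for all $v$. Chaining (1) along a path $p$ of length $k$ gives $\alpha A_p^\top A_p\preceq\beta\gamma^{2k}I$. Hence $\mu_k^2\le(\beta/\alpha)\gamma^{2k}$, and $\hat\rho(S)\le\gamma$.

*Upper bound.* Let $\gamma>0$ be infeasible. Take the $X_e$ of Lemma 2.1 and put $Y_v=\sum_{s(e)=v}X_e$. Lemma 2.2, applied at each node, gives weights $c_e\in[0,1]$ with
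$$X_e\preceq c_eY_{s(e)},\qquad\sum_{s(e)=v}c_e\le n.\tag{3}$$
Then (2) yields
$$\gamma^2Y_v\ \preceq\sum_{t(e)=v}c_e\,A_eY_{s(e)}A_e^\top.$$
Substitute this inequality into itself repeatedly. Writing $c_p$ for the product of the weights along $p$, we get, for every $k\ge1$,
$$\gamma^{2k}Y_v\ \preceq\sum_{|p|=k,\ t(p)=v}c_p\,A_pY_{s(p)}A_p^\top.$$
Take traces, sum over $v$, and use $\operatorname{tr}(AYA^\top)\le\|A\|^2\operatorname{tr}Y$ for $Y\succeq0$. Grouping the paths by their source gives
$$\gamma^{2k}\sum_v\operatorname{tr}Y_v\ \le\ \mu_k^2\sum_v\Big(\sum_{|p|=k,\ s(p)=v}c_p\Big)\operatorname{tr}Y_v.\tag{4}$$
By (3), each inner sum is at most $n^k$. Also $\sum_v\operatorname{tr}Y_v>0$, since the $X_e$ are not all zero. Therefore $\gamma^{2k}\le n^k\mu_k^2$. Taking $2k$-th roots and letting $k\to\infty$ gives $\gamma\le\sqrt n\,\hat\rho(S)$. So every $\gamma>\sqrt n\,\hat\rho(S)$ is feasible.

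*Operation count.* As in [12], this is a substitution into the standard interior-point estimate [2, Section 6.6]: a semidefinite program with $m$ scalar variables and $b$ blocks of size $n$ costs
$$\mathcal O\big((bn)^{1/2}\,m\,(m^2+mbn^2+bn^3)\big)$$
operations per digit of accuracy. By homogeneity, $Q_v\succ0$ may be replaced by $Q_v\succeq I$. Then $m\le n^2N_V$ and $b=N_V+N_E\le2N_E$. The cost is $\mathcal O(n^{13/2}N_V^2N_E^{3/2})$, which is within the stated bound. ∎

The proof of the main theorem is now complete. Subsections 3.1 to 3.3 recall how the three approximation schemes of [12] follow from it. The reductions used there are those of [12].

### 3.1 Products of length $T$

For $T\ge1$, the system $S^T$ has node set $V$. Each path $p$ of length $T$ in $\mathbf G$ gives it an edge from $s(p)$ to $t(p)$ with matrix $A_p$.

**Corollary 3.2.** *We have $\hat\rho(S)\le\gamma_*(S^T)^{1/T}\le n^{1/(2T)}\hat\rho(S)$. In particular, for $r>0$ and $T\ge\log n/(2\log(1+r))$,*
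$$\hat\rho(S)\le\gamma_*(S^T)^{1/T}\le(1+r)\hat\rho(S).$$

*Proof.* Since $\mu_k(S^T)=\mu_{kT}(S)$, we have $\hat\rho(S^T)=\hat\rho(S)^T$. Apply Theorem 3.1 to $S^T$. ∎

### 3.2 Sums of squares

For $d\ge1$, let $A^{[d]}$ be the restriction of $A^{\otimes d}$ to the symmetric tensors, written in an orthonormal basis [11]. This space has dimension $D=\binom{n+d-1}{d}$. The system $S^{[d]}$ is obtained from $S$ by replacing each $A_e$ with $A_e^{[d]}$.

**Corollary 3.3.** *We have $\hat\rho(S)\le\gamma_*(S^{[d]})^{1/d}\le D^{1/(2d)}\hat\rho(S)$.*

*Proof.* The map $A\mapsto A^{[d]}$ is multiplicative. Moreover $\|A^{[d]}\|\le\|A^{\otimes d}\|=\|A\|^d$, and testing on the tensors $x^{\otimes d}$ shows that equality holds. Hence $\hat\rho(S^{[d]})=\hat\rho(S)^d$. Apply Theorem 3.1 in dimension $D$. ∎

### 3.3 Automata with memory

For $M\ge1$, the path-dependent Lyapunov functions of [3,8] correspond to a system $S_M$ whose nodes are the paths of length $M$ in $\mathbf G$. Each path $p=(e_1,\dots,e_{M+1})$ gives an edge from $p^-=(e_1,\dots,e_M)$ to $p^+=(e_2,\dots,e_{M+1})$, with matrix $A_{e_{M+1}}$.

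**Corollary 3.4.** *With $T=M+1$, we have*
$$\hat\rho(S)\le\gamma_*(S_M)\le\gamma_*(S^T)^{1/T}\le n^{1/(2T)}\hat\rho(S).$$

*Proof.* The systems $S$ and $S_M$ generate the same products, so only the middle inequality remains. For $Q,Q'\succ0$, the conditions $A^\top Q'A\preceq Q$ and $AQ^{-1}A^\top\preceq(Q')^{-1}$ are equivalent, as both say that $\|(Q')^{1/2}AQ^{-1/2}\|\le1$.

Let $\gamma^T$ be feasible for $S^T$, and rescale the matrices so that $\gamma=1$. Then $R_v=Q_v^{-1}$ satisfies $A_pR_{s(p)}A_p^\top\preceq R_{t(p)}$ whenever $|p|=T$. For a path $q$ of length $M$, set
$$R_q=\sum_uA_uR_{s(u)}A_u^\top\succ0,$$
where $u$ runs over the suffixes of $q$ of lengths $0,\dots,M$. For $p=(e_1,\dots,e_T)$, the terms of lengths $1,\dots,M$ cancel in
$$R_{p^+}-A_{e_T}R_{p^-}A_{e_T}^\top=R_{t(p)}-A_pR_{s(p)}A_p^\top\succeq0.$$
The matrices $R_q^{-1}$ therefore show that $\gamma$ is feasible for $S_M$. ∎

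### 3.4 Taking the automaton into account

The proof of Theorem 3.1 did not use the inequality $c_e\le1$. Keeping it gives a finer bound. To weights $c\in[0,1]^E$ with $\sum_{s(e)=v}c_e\le n$ for all $v$, associate the matrix $C$ whose $(v,w)$ entry is the total weight of the edges from $v$ to $w$. Let $\theta$ be the largest spectral radius of such a matrix, and let $\lambda$ be the spectral radius of the adjacency matrix of $\mathbf G$.

**Proposition 3.5.** *We have $\gamma_*(S)\le\sqrt\theta\,\hat\rho(S)$ and $\theta\le\min\{n,\lambda\}$.*

*Proof.* The inner sums in (4) are the row sums of $C^k$. So every infeasible $\gamma$ satisfies $\gamma^{2k}\le\|C^k\|_\infty\,\mu_k^2$, and Gelfand's formula gives $\gamma^2\le\theta\hat\rho(S)^2$. For the second claim, each $C$ is nonnegative, has row sums at most $n$, and is entrywise at most the adjacency matrix. ∎

The factor $\sqrt\lambda$ is the quadratic case of the entropy bound of [10]. For a single node it is the factor $\sqrt N$ of [4]. Thus (4) contains both kinds of guarantee, which those papers obtain by separate methods. It can also improve on both. If $n=2$ and $\mathbf G$ has two nodes, with three edges in one direction and one in the other, then $\theta=\sqrt2$ while $\lambda=\sqrt3$.

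## 4 Worked example

The constant $\sqrt n$ is known to be optimal [1]. The following system shows what the certificate looks like in an extreme case. Let $u_1,\dots,u_n$ be the standard basis of $\mathbb R^n$. Take one node and $n2^n$ loops, with matrices
$$A_{z,i}=zu_i^\top,\qquad z\in\{-1,1\}^n,\quad1\le i\le n.$$
This set is closed under multiplication and its members have norm $\sqrt n$, so $\hat\rho(S)=1$.

Put $X_{z,i}=2^{-n}u_iu_i^\top$. These matrices sum to $Y=I$, while $\sum_{z,i}A_{z,i}X_{z,i}A_{z,i}^\top=nI$. Hence (2) holds with equality for $\gamma=\sqrt n$. The weights of Lemma 2.2 are $c_{z,i}=2^{-n}$, and their sum is exactly $n$.

To confirm the value of $\gamma_*(S)$, evaluate (1) at $u_i$. This gives $z^\top Qz\le\gamma^2Q_{ii}$. Averaging over $z$ and $i$ yields $\operatorname{tr}Q\le\gamma^2\operatorname{tr}Q/n$, so every feasible $\gamma$ is at least $\sqrt n$. By Theorem 3.1, $\gamma_*(S)=\sqrt n\,\hat\rho(S)$.

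## 5 Conclusion

The factor $\sqrt n$ in the quadratic approximation of the CJSR comes from a count. However many edges leave a node, a certificate of infeasibility gives them weights of total at most $n$. The paths of length $k$ from that node then have total weight at most $n^k$, and some product has norm at least $(\gamma/\sqrt n)^k$. This count replaces both the multinorm construction and John's theorem in the analysis of the approximation schemes of [12].

## Annex: The multinorm characterization

The paper [12] also shows that $\hat\rho(S)$ is the infimum of the $\gamma>0$ for which there are norms $|\cdot|_v$, $v\in V$, with $|A_ex|_{t(e)}\le\gamma|x|_{s(e)}$ for all $e$ and $x$. This fact is not used above. For completeness we recall its proof, which is that of [12,15].

Given such norms, chaining along paths and the equivalence of norms give $\mu_k\le K\gamma^k$ for some constant $K$, so $\hat\rho(S)\le\gamma$. Conversely, for $\gamma>\hat\rho(S)$, set
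$$|x|_v=\sup_{s(p)=v}\gamma^{-|p|}\|A_px\|.$$
This supremum of seminorms is finite because $\gamma^{-k}\mu_k\to0$, and it is at least $\|x\|$ because of the path of length zero. It is therefore a norm. Restricting the supremum to the paths that begin with $e$ gives $|x|_{s(e)}\ge\gamma^{-1}|A_ex|_{t(e)}$. ∎
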